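\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wc}{\mathbf{c}}
\newcommand{\ws}{\mathbf{s}}
\newcommand{\wt}{\mathbf{t}}
\newcommand{\wx}{\mathbf{x}}
\newcommand{\wy}{\mathbf{y}}
\newcommand{\wz}{\mathbf{z}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
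\newcommand{\id}{\mathrm{id}}
\let\phi=\varphi

\title{A short proof of Elias's idempotent theorem in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias proved that a certain composition of braid morphisms, read off from the Manin--Schechtman orientation of the reduced expression graph, projects a Bott--Samelson bimodule onto the indecomposable Soergel bimodule of the longest element of a symmetric group. We give a short proof of this theorem.

The main tool is a closed formula for the morphism from the source of the graph to its sink: it sends each element of a monomial basis to a monomial times $1\ot\cdots\ot1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $W=S_{n+1}$ act on $R=\Bbbk[x_1,\ldots,x_{n+1}]$. Each reduced expression $\wx$ of the longest element $w_0$ has a Bott--Samelson bimodule $B_\wx$. Each braid move between two such expressions gives a morphism between their bimodules, and hence so does each sequence of braid moves. Orient the moves $i(i+1)i\to(i+1)i(i+1)$, as Manin and Schechtman do \cite{MS}. Up to commutations, there is then one source $\ws$ and one sink $\wt$.

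The main theorem of \cite{Eli16} says that the trip from $\ws$ down to $\wt$ and back up gives an idempotent, whose image is the indecomposable Soergel bimodule $B_{w_0}$. It also supplies compatible projectors for all the other reduced expressions. We state it in full as Theorem \ref{main}. This result underlies the diagrammatic calculus of \cite{Eli16} for generalized Bott--Samelson bimodules. Our purpose is to prove it by a short computation with monomials.

\subsection{Moving exponents}

Write $[i]_a$ for the element $x_{i+1}^a\ot1$ of the bimodule $B_i$. In this notation an oriented braid move obeys the rule
\[
[i]_0\,[i+1]_a\,[i]_e\ \longmapsto\ [i+1]_{a+e}\,[i]_0\,[i+1]_0\qquad\text{for } e\in\{0,1\}.
\]
The right side is a single term. Start with a basis element of $B_\ws$ whose exponents are all $0$ or $1$. Along a suitable path to $\wt$, the rule applies at every braid move, and it carries the exponents one at a time to the left end of the word. The image of $B_\ws\to B_\wt$ is therefore generated by $1\ot\cdots\ot1$. This element generates a copy of $B_{w_0}$ and is preserved by every braid move, so the theorem follows formally.

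\subsection{Earlier work}

Elias's proof occupies \cite[\S\S3.2--3.6]{Eli16}. It constructs thick trivalent vertices, shows diagrammatically that a family of error terms (the aborted paths) vanishes, and identifies the image using one-color reduction and Soergel's Hom formula. The argument here replaces all of these steps. Both proofs rest on the Elias--Khovanov presentation of Bott--Samelson bimodules \cite{EK}.

We keep two ideas from \cite{Eli16}. Our path is Elias's path $V$, up to the order of independent moves, and he too uses the fact that path morphisms preserve $1\ot\cdots\ot1$. He also observes in \cite[\S4]{Eli16}, as a consequence of his theorem, that this element generates the image, and notes that he has no closed formula for the projection. We go in the opposite direction and find the formula first. Monomial bases like ours appear in \cite[\S2]{EK}. Our last step is a form of the familiar argument that a self-adjoint idempotent is determined by its image.

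Libedinsky obtained idempotents from paths for extra large Coxeter groups in \cite{Lib11}, and relates Elias's theorem to his forking path conjecture in \cite[\S6.3]{Lib19}. Jim\'enez \cite{Jim} uses the theorem in his study of that conjecture for $S_4$. For idempotents attached to general elements, see \cite{ERT}. We know of no earlier proof of the theorem besides the original one.

\medskip
\noindent{\bf Structure of the paper.}
Section \ref{sec-background} collects the definitions and the facts we take from \cite{EK}. Section \ref{sec-idempotent} states and proves the theorem. The statement presupposes that certain path morphisms are independent of the path. Appendix \ref{sec-appendix} proves this directly, so that no result of \cite{Eli16} or \cite{MS} is assumed.

\section{Background}\label{sec-background}

\subsection{Bott--Samelson bimodules}

Let $\Bbbk$ be a field of characteristic $\ne2$, and grade $R=\Bbbk[x_1,\ldots,x_{n+1}]$ by $\deg x_i=2$. (For the subring generated by the roots, see Remark \ref{roots}.) For $i\in I=\{1,\ldots,n\}$, the simple reflection $s_i$ exchanges $x_i$ and $x_{i+1}$. Indices $i,j$ are \emph{distant} if $|i-j|\ge2$.

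A subset $J\subset I$ generates a subgroup $W_J$, with invariant ring $R^J$ and longest element $w_J$ of length $d_J$. Put $B_J=R\ot_{R^J}R(d_J)$. This bimodule is generated by its one-dimensional lowest degree part, so it is indecomposable. It is the indecomposable Soergel bimodule indexed by $w_J$ \cite{Soe,Wil}.

Write $B_i$ and $R^i$ when $J=\{i\}$. For a word $\wx=i_1\cdots i_d$ put
\[
B_\wx=B_{i_1}\ot_R\cdots\ot_RB_{i_d}=R\ot_{R^{i_1}}R\ot_{R^{i_2}}\cdots\ot_{R^{i_d}}R\,(d).
\]
Its \emph{1-tensor} is $\one_\wx=1\ot\cdots\ot1$. Let $E_\wx\subset B_\wx$ be the sub-bimodule generated by $\one_\wx$.

\begin{notation}
For $a\ge0$ let $[i]_a=x_{i+1}^a\ot1\in B_i$, and call $a$ its \emph{exponent}. Juxtaposition of such elements means tensor product over $R$.
\end{notation}

The ring $R$ is free over $R^i$ on $1$ and $x_{i+1}$. Hence the elements $[i_1]_{e_1}\cdots[i_d]_{e_d}$ with all $e_k\in\{0,1\}$ form a basis of $B_\wx$ as a right $R$-module. We call it the \emph{monomial basis}.

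\subsection{Soergel diagrammatics}\label{subsec-diagrams}

Elias and Khovanov \cite{EK} define a monoidal category $\DC$ whose objects are words and whose morphisms are linear combinations of planar diagrams. Among its generators are the \emph{4-valent vertices} $ij\to ji$ for distant $i,j$, and the \emph{6-valent vertices} in both directions between $i(i+1)i$ and $(i+1)i(i+1)$. We write $\sim$ for a composition of 4-valent vertices. The following facts are from \cite{EK}.

\begin{itemize}
\item[(D1)] There is a faithful monoidal functor $\FC$ from $\DC$ to $R$-bimodules with $\FC(\wx)=B_\wx$. We omit $\FC$ from the notation.
\item[(D2)] The 4-valent and 6-valent vertices have degree $0$ and send 1-tensors to 1-tensors. The 6-valent vertices also satisfy
\begin{equation}\label{six}
1\ot1\ot x_{i+1}\ot1\ \longmapsto\
\begin{cases}
x_{i+2}\ot1\ot1\ot1&\text{for } i(i+1)i\to(i+1)i(i+1),\\
x_{i}\ot1\ot1\ot1&\text{for } (i+1)i(i+1)\to i(i+1)i.
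\end{cases}
\end{equation}
These values determine the bimodule maps.
\item[(D3)] Turning diagrams upside-down is a contravariant involution $P\mapsto\ol P$ of $\DC$. It fixes objects, and sends each 4-valent or 6-valent vertex to the one in the opposite direction.
\end{itemize}

The first line of \eqref{six} is usually written as $1\ot x_i\ot1\ot1\mapsto(x_i+x_{i+1})\one-\one x_{i+2}$; see also \cite[\S2.3]{Jim}. The two forms agree, because
\[
1\ot1\ot x_{i+1}\ot1=\one(x_i+x_{i+1})-1\ot x_i\ot1\ot1
\]
and $x_i+x_{i+1}+x_{i+2}$ commutes with $\one$. The second line is converted in the same way.

\begin{lemma}\label{rules}
For $a,b\ge0$ and $e\in\{0,1\}$, the 4-valent and 6-valent vertices act by
\[
[i]_a[j]_b\mapsto[j]_b[i]_a,\qquad
[i]_0[i+1]_a[i]_e\mapsto[i+1]_{a+e}[i]_0[i+1]_0.
\]
\end{lemma}

\begin{proof}
In the first rule both sides are $x_{i+1}^ax_{j+1}^b\one$. In the second, the left side is $x_{i+2}^a\ot1\ot x_{i+1}^e\ot1$, since $x_{i+2}\in R^i$. By (D2) it is sent to $x_{i+2}^{a+e}\one$, which is the right side.
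\end{proof}

\subsection{Expression graphs and path morphisms}\label{subsec-graphs}

Fix a connected subset $J\subset I$. The variables fixed by $W_J$ will play no part, so we shift the numbering to make $J=\{1,\ldots,m\}$.

The \emph{expression graph} has the reduced expressions of $w_J$ as its vertices. A move $ij\leftrightarrow ji$ on distant letters is a \emph{distant edge}. A move $i(i+1)i\to(i+1)i(i+1)$ is an \emph{adjacent edge}, oriented as written. An \emph{oriented path} $\wx\searrow\wy$ uses adjacent edges only forwards, and distant edges in either direction. Its reverse is written $\wy\nearrow\wx$.

Composing 4-valent and 6-valent vertices along any path from $\wx$ to $\wy$ gives its \emph{path morphism} $P\colon B_\wx\to B_\wy$. The reversed path gives $\ol P$. Since $P(\one_\wx)=\one_\wy$, we have
\begin{equation}\label{extremal}
P(E_\wx)=E_\wy,\qquad\text{and $P$ is the identity on $E_\wx$ if $\wx=\wy$.}
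\end{equation}

Let $\wc_k=k(k-1)\cdots1$, and let $\wx^+$ be the word $\wx$ with every letter increased by $1$. Starting from the empty word, define $\ws_k=\ws_{k-1}\wc_k$ and $\wt_k=\wc_k\wt_{k-1}^+$. This gives two reduced expressions of $w_J$,
\[
\ws=\ws_m=(1)(21)\cdots(m\cdots21),\qquad
\wt=\wt_m=(m\cdots21)(m\cdots2)\cdots(m).
\]

\begin{prop}\label{welldefined}
For every vertex $\wx$ there are oriented paths $\ws\searrow\wx$ and $\wx\searrow\wt$. Their path morphisms depend only on $\wx$.
\end{prop}

In \cite[\S3.1]{Eli16} this is deduced from \cite{MS}; we prove it in Appendix \ref{sec-appendix}. An adjacent edge increases the sum of the letters, so $\ws$ and $\wt$ are the only source and sink up to distant edges. We write $\psi_{\ws\searrow\wx}$ and $\psi_{\wx\searrow\wt}$ for the two morphisms, and $\psi_{\wx\nearrow\ws}$ and $\psi_{\wt\nearrow\wx}$ for their upside-down versions. Put $Z=\psi_{\ws\searrow\wt}$.

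We will also use the \emph{Dynkin symmetry} $i\mapsto i^*=m+1-i$, which reverses the orientation of the graph. Substituting $x_k\mapsto x_{m+2-k}$ for $1\le k\le m+1$ in every tensor factor gives a bijection $B_\wx\to B_{\wx^*}$ taking $E_\wx$ onto $E_{\wx^*}$. This substitution exchanges the two lines of \eqref{six}, so it intertwines the morphism of any path $U$ with that of $U^*$.

Finally, $\wt^*\sim\ws$, and hence $\ws^*\sim\wt$. To see this, place the letter $q-p+1$ in row $p$ and column $q$, for $1\le p\le q\le m$. Reading by rows gives $\wt^*$, and reading by columns gives $\ws$. Any two entries whose order differs in the two readings are distant.

\section{The idempotent}\label{sec-idempotent}

\subsection{Statement and outline}

For reduced expressions $\wx,\wy$ of $w_J$, define
\[
\phi_{\wx,\wy}=\psi_{\ws\searrow\wy}\circ\ol Z\circ\psi_{\wx\searrow\wt},\qquad
\chi_{\wx,\wy}=\psi_{\wt\nearrow\wy}\circ Z\circ\psi_{\wx\nearrow\ws}.
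\]

\begin{thm}[{Elias \cite[Theorem 3.18]{Eli16}}]\label{main}
Let $J$ be connected. For all reduced expressions $\wx,\wy,\wz$ of $w_J$,
\[
\phi_{\wx,\wy}=\chi_{\wx,\wy}\qquad\text{and}\qquad
\phi_{\wy,\wz}\circ\phi_{\wx,\wy}=\phi_{\wx,\wz}.
\]
The image of the idempotent $\phi_{\wx,\wx}$ is isomorphic to the indecomposable object $B_J$. In particular, for $J=I$ it is $B_{w_0}$.
\end{thm}

The second equation is what it means for $\phi$ to be a \emph{consistent family of projectors}. In \S\ref{subsec-V} we evaluate $Z$ on the monomial basis, and see that its image lies in $E_\wt$. In \S\ref{subsec-image} we identify $E_\wx$ with $B_J$ and deduce the theorem.

\subsection{Computing along the path $V$}\label{subsec-V}

\begin{defn}\label{slide}
For $1\le i<m$, the \emph{slide} $\theta_i$ is the oriented path
\begin{align*}
i\,\wc_m\ &\sim\ m\cdots(i+2)\ \ul{i\,(i+1)\,i}\ (i-1)\cdots1\\
&\to\ m\cdots(i+2)\ \ul{(i+1)\,i\,(i+1)}\ (i-1)\cdots1\ \sim\ \wc_m\,(i+1).
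\end{align*}
Let $V_1$ be the trivial path, and let $V=V_m$ be the oriented path
\[
\ws_m=\ws_{m-1}\wc_m\ \searrow\ \wt_{m-1}\wc_m\ \searrow\ \wc_m\wt_{m-1}^+=\wt_m
\]
which first follows $V_{m-1}$, and then slides the letters of $\wt_{m-1}$ across $\wc_m$, beginning with the rightmost.
\end{defn}

Abbreviate $[m]_{e_m}\cdots[1]_{e_1}\in B_{\wc_m}$ to $c(e_m,\ldots,e_1)$. By Lemma \ref{rules}, the slide $\theta_i$ acts by
\begin{equation}\label{slideformula}
[i]_0\ c(\ldots,e_{i+1},e_i,\ldots)\ \longmapsto\ c(\ldots,e_{i+1}+e_i,0,\ldots)\ [i+1]_0
\qquad\text{if } e_i\le1,
\end{equation}
where the exponents not shown are unchanged.

\begin{prop}\label{formula}
Let $b=b_1b_2\cdots b_m$ belong to the monomial basis of $B_\ws$, where $b_k\in B_{\wc_k}$. Let $|b_k|$ be the sum of the exponents of $b_k$. Then
\[
Z(b)=x_2^{|b_1|}x_3^{|b_2|}\cdots x_{m+1}^{|b_m|}\,\one_\wt.
\]
\end{prop}

\begin{proof}
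We compute $Z$ along $V$, by induction on $m$. For $m=1$ the claim is the definition of $[1]_e$. For $m>1$, the first part of $V$ sends $b$ to
\[
x_2^{|b_1|}\cdots x_m^{|b_{m-1}|}\ \one_{\wt_{m-1}}\,b_m.
\]
By left $R$-linearity, it remains to show that the slides send $\one_{\wt_{m-1}}b_m$ to $x_{m+1}^{|b_m|}\one_\wt$.

Write $b_m=c(e_m,\ldots,e_1)$, with every $e_k\le1$. Reading $\wt_{m-1}$ from right to left, we see that the slides come in runs
\[
\theta_k,\ \theta_{k+1},\ \ldots,\ \theta_{m-1},\qquad\text{for } k=m-1,\ m-2,\ \ldots,\ 1\text{ in turn.}
\]
Each sliding letter enters with exponent $0$. By descending induction on $k$, the effect of run $k$ on the factor in $B_{\wc_m}$ is
\[
c(a,0,\ldots,0,e_k,e_{k-1},\ldots,e_1)\ \longmapsto\ c(a+e_k,0,\ldots,0,0,e_{k-1},\ldots,e_1),
\]
where $a=e_m+\cdots+e_{k+1}$. Indeed, the slides of this run move $e_k$ through the zeros one place at a time, and the last of them adds it to $a$. The exponent being moved is always $e_k\le1$, so \eqref{slideformula} applies at each step, and each sliding letter leaves with exponent $0$.

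After the last run we have $c(|b_m|,0,\ldots,0)\,\one_{\wt_{m-1}^+}=x_{m+1}^{|b_m|}\one_\wt$.
\end{proof}

\begin{example}
Let $m=3$, and drop the brackets. The slides are $\theta_2$ and then $\theta_1,\theta_2$:
\[
2_01_0\,\ul{2_03_a2_e}\,1_f\ \mapsto\ 2_03_{a+e}\,\ul{1_02_01_f}\,3_0\ \mapsto\
\ul{2_03_{a+e}2_f}\,1_02_03_0\ \mapsto\ 3_{a+e+f}2_01_03_02_03_0.
\]
\end{example}

Call a path \emph{long} if it has a segment of the form $\ws\searrow\wt$ or $\wt\nearrow\ws$. The reverse of a long path is long.

\begin{cor}\label{long}
The morphism of a long path ending at $\wy$ has image contained in $E_\wy$.
\end{cor}

\begin{proof}
By Proposition \ref{formula} and right $R$-linearity, the image of $Z$ lies in $E_\wt$. By the Dynkin symmetry, the morphism of $V^*$ has image in $E_{\wt^*}$. Adding distant edges at both ends of $V^*$ gives a path $\wt\nearrow\ws$, so the image of $\ol Z$ lies in $E_\ws$. Now apply \eqref{extremal} to the part of the long path which follows the segment.
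\end{proof}

\subsection{The projectors and their image}\label{subsec-image}

The next lemma is standard.

\begin{lemma}\label{EisB}
For any reduced expression $\wx$ of $w_J$, the map $f\ot g\mapsto f\one_\wx g$ is an isomorphism of graded bimodules $B_J\to E_\wx$.
\end{lemma}

\begin{proof}
The map is well defined because $R^J\subset R^i$ for $i\in J$. It is surjective and has degree $0$.

Write $\wx=i_1\cdots i_d$. Every $w\in W_J$ is the product of a subword of $\wx$, so there are elements $1=v_0,v_1,\ldots,v_d=w$ with $v_k\in\{v_{k-1},v_{k-1}s_{i_k}\}$. The map
\[
B_\wx\to R,\qquad f_0\ot\cdots\ot f_d\mapsto v_0(f_0)\cdots v_d(f_d)
\]
is well defined, and sends $f\one_\wx g$ to $f\,w(g)$.

Choose a basis $\{g_r\}$ of $R$ over $R^J$; it has $|W_J|$ elements. If $\sum_r f_r\ot g_r$ is in the kernel of $B_J\to E_\wx$, then $\sum_rf_r\,w(g_r)=0$ for every $w\in W_J$. The square matrix $(w(g_r))$ is nonsingular, because distinct automorphisms of a field are linearly independent. So every $f_r$ is zero.
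\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that any two long paths from $\wx$ to $\wy$ have the same morphism. Call their morphisms $P$ and $Q$. By \eqref{extremal}, $P\ol P$ is the identity on $E_\wy$, and $\ol QP$ is the identity on $E_\wx$. By Corollary \ref{long}, these sub-bimodules contain the images of $Q$ and $\ol P$ respectively. Hence
\[
P\,\ol P\,Q=Q\qquad\text{and}\qquad\ol Q\,P\,\ol P=\ol P.
\]
These equations hold in $\DC$ by (D1). Turning the second upside-down gives $P\,\ol P\,Q=P$. Therefore $P=Q$.

The morphisms $\phi_{\wx,\wy}$, $\chi_{\wx,\wy}$ and $\phi_{\wy,\wz}\circ\phi_{\wx,\wy}$ all come from long paths, so both equations of the theorem follow. Finally, $\phi_{\wx,\wx}$ has image in $E_\wx$ and is the identity on $E_\wx$. Its image is thus $E_\wx$, which is isomorphic to $B_J$ by Lemma \ref{EisB}.
\end{proof}

\begin{remark}
Since $\phi_{\ws,\ws}=\ol ZZ$, Proposition \ref{formula} gives the projection $B_\ws\to B_J$ in closed form. It is the right $R$-linear map
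\[
b_1b_2\cdots b_m\ \longmapsto\ x_2^{|b_1|}x_3^{|b_2|}\cdots x_{m+1}^{|b_m|}\ot1.
\]
\end{remark}

\begin{remark}\label{roots}
The body of \cite{Eli16} uses the diagrammatic category $\DC'$ over the subring $R'\subset R$ generated by the roots $x_i-x_{i+1}$. The theorem holds there too. By \cite[Theorem 1.1]{EW}, the same diagrams (the double leaves) form an $R'$-basis of each morphism space of $\DC'$ and an $R$-basis of the corresponding space of $\DC$. So $\DC'\to\DC$ is faithful, and the two equations hold in $\DC'$.

The image of $\phi_{\wx,\wx}$ in the Karoubi envelope of $\DC'$ is then sent to $B_J$ by a faithful functor. It is therefore indecomposable, and no shift of it is a summand of a word shorter than $\wx$, since the same is true of $B_J$. These properties characterize the summand of $\wx$ indexed by $w_J$.
\end{remark}

\appendix

\section{Independence of the path}\label{sec-appendix}

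We prove Proposition \ref{welldefined} by removing one wire from a wiring diagram. For other treatments of the underlying combinatorics see \cite{MS,Eli22}. From Section \ref{sec-idempotent} we use only the definition of a slide. We need two kinds of defining relations of $\DC$ from \cite{EK}.

\begin{itemize}
\item[(D4)] \emph{Distant sliding.} Opposite 4-valent vertices are mutually inverse. A strand may be pulled across any 4-valent or 6-valent vertex whose colors are all distant from its own.
\item[(D5)] \emph{The Zamolodchikov relation.} The following two paths have the same morphism, and likewise for any three consecutive indices in place of $1,2,3$:
\begin{align*}
&121321\to212321\to213231\sim231213\to232123\to323123\sim321323,\\
&121321\sim123121\to123212\to132312\sim312132\to321232\to321323.
\end{align*}
\end{itemize}

The first path in (D5) applies $121\to212$ and then slides these three letters across $321$. The second slides $121$ across $321$ and then applies $232\to323$. So (D5) says that an adjacent edge commutes with sliding.

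\begin{proof}[Proof of Proposition \ref{welldefined}]
We first dispose of distant edges. By Lemma \ref{rules}, a path of distant edges permutes the factors of each monomial basis element. Equal letters never cross, so this permutation depends only on the endpoints. We may thus identify the bimodules of words related by $\sim$. If the same three letters $i(i+1)i$ are consecutive in two such words, one can pass between the words by commutations which move these letters as a block. By (D4), the two resulting 6-valent vertices agree under our identification. Distant edges can therefore be ignored.

By the Dynkin symmetry and (D3), it is enough to treat paths $\wx\searrow\wt$. We use induction on $m=|J|$, the case $m=1$ being trivial.

Draw $\wx$ as a wiring diagram, where the letter $i$ crosses the wires at heights $i$ and $i+1$. The wire which starts on the left at height $m+1$ meets each other wire once, so it descends to height $1$ through a subword $\wc_m$. Let $\wa$ and $\wb$ be the subwords formed by the crossings below and above this wire. A letter below the wire is distant from every earlier letter on or above it. A letter above the wire is distant from every later letter on it. Hence $\wx\sim\wa\,\wc_m\,\wb$. Sliding the letters of $\wa$ across $\wc_m$ gives an oriented path
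\[
\Theta_\wx\colon\ \wx\ \searrow\ \wc_m\,\wx',\qquad\wx'=\wa^+\wb,
\]
where $\wx'$ is a reduced expression of the longest element for $\{2,\ldots,m\}$. By induction there is a path $\wx'\searrow\wt_{m-1}^+$, and so there is a path $\wx\searrow\wt$.

For distant $i$ and $j$, the slides $\theta_i$ and $\theta_j$ use disjoint pairs of letters of $\wc_m$, so they commute. The morphism of $\Theta_\wx$ thus depends only on the class of $\wx$ under $\sim$. Now let $g\colon\wx\to\wy$ be an adjacent edge, on letters $i(i+1)i$. We claim that
\begin{equation}\label{natural}
\Theta_\wy\circ g=(\id_{\wc_m}\ot g')\circ\Theta_\wx
\end{equation}
for some oriented path $g'\colon\wx'\searrow\wy'$. There are three cases.
\begin{itemize}
\item The three letters lie in $\wb$. Then $g$ and the slides act on disjoint subwords, and $g'$ is the same move.
\item The three letters lie in $\wa$. The adjacent edges in their slides involve only the letters $(i+2)(i+1)i$ of $\wc_m$. Then \eqref{natural} follows from (D5), with $g'$ the corresponding move in $\wa^+$.
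\item The descending wire is one of the three wires involved. It then passes through the last two letters. The first letter $i$ lies in $\wa$, and all later letters of $\wa$ are at most $i-2$, so we may take $i$ to be the last letter of $\wa$. Then $g$ is the first slide of $\Theta_\wx$, and $g'$ is trivial.
\end{itemize}

Let $P$ be the morphism of any path $\wx\searrow\wt$. Since $\Theta_\wt$ is the identity, applying \eqref{natural} to each edge gives $P=(\id_{\wc_m}\ot P')\circ\Theta_\wx$, where $P'$ is the morphism of a path $\wx'\searrow\wt_{m-1}^+$. By induction $P'$ depends only on $\wx'$. So $P$ depends only on $\wx$.
\end{proof}

\begin{thebibliography}{ERT25}

\bibitem[EK10]{EK}
Ben Elias and Mikhail Khovanov.
\newblock Diagrammatics for Soergel categories.
\newblock {\em Int. J. Math. Math. Sci.}, Art. ID 978635, 2010. arXiv:0902.4700.

\bibitem[Eli16]{Eli16}
Ben Elias.
\newblock Thicker Soergel calculus in type $A$.
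\newblock {\em Proc. Lond. Math. Soc. (3)}, 112(5):924--978, 2016. arXiv:1009.2120.

\bibitem[Eli22]{Eli22}
Ben Elias.
\newblock A diamond lemma for Hecke-type algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 375, 2022. arXiv:1907.10571.

\bibitem[ERT25]{ERT}
Ben Elias, Liam Rogel, and Daniel Tubbenhauer.
\newblock Idempotents, traces, and dimensions in Hecke categories.
\newblock Preprint, 2025. arXiv:2507.10061.

\bibitem[EW16]{EW}
Ben Elias and Geordie Williamson.
\newblock Soergel calculus.
\newblock {\em Represent. Theory}, 20:295--374, 2016. arXiv:1309.0865.

\bibitem[Jim23]{Jim}
Gonzalo Jim\'enez.
\newblock On the Forking Path Conjecture.
\newblock Preprint, 2023. arXiv:2307.05835.

\bibitem[Lib11]{Lib11}
Nicolas Libedinsky.
\newblock New bases of some Hecke algebras via Soergel bimodules.
\newblock {\em Adv. Math.}, 228(2):1043--1067, 2011.

\bibitem[Lib19]{Lib19}
Nicolas Libedinsky.
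\newblock Gentle introduction to Soergel bimodules I: The basics.
\newblock {\em S\~ao Paulo J. Math. Sci.}, 13, 2019. arXiv:1702.00039.

\bibitem[MS89]{MS}
Yu.~I. Manin and V.~V. Schechtman.
\newblock Arrangements of hyperplanes, higher braid groups and higher Bruhat orders.
\newblock In {\em Algebraic number theory}, Adv. Stud. Pure Math. 17, pages 289--308. Academic Press, 1989.

\bibitem[Soe07]{Soe}
Wolfgang Soergel.
\newblock Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen.
\newblock {\em J. Inst. Math. Jussieu}, 6(3):501--525, 2007.

\bibitem[Wil11]{Wil}
Geordie Williamson.
\newblock Singular Soergel bimodules.
\newblock {\em Int. Math. Res. Not. IMRN}, (20):4555--4632, 2011.

\end{thebibliography}

\end{document}
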